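\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ha}{\mathbb{H}}

\begin{document}

\title{Inductive and polytopal bases of path homology chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burfitt and Cutler constructed \emph{inductive elements} of the path chain modules $\Omega_n(G;R)$ of a digraph $G$. They showed that these generate in every dimension over $\Z_p$, but over $\Z$ only for $n\leq 3$.

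We prove that inductive elements contain a basis of $\Omega_n(G;\Z)$ for every $G$ and every $n$, and we determine exactly the coefficient rings for which they always generate, and those for which they always contain a basis.

We also identify the shape of the basis elements. Each is the image, under a digraph map, of the fundamental chain of a finite orientable abstract polytope. This extends the description of $\Omega_3$ by trapezohedra to all dimensions, and it has an analogue over every field. Convex polytopes do not suffice, even in dimension $4$. Along the way we answer three questions of Burfitt and Cutler.
\end{abstract}

\tableofcontents

\section{Introduction}

The path homology of a digraph $G$, introduced by Grigor'yan, Lin, Muranov, and Yau \cite{GLMY}, is computed from modules $\Omega_n(G;R)$ that are defined by linear equations on the directed paths of $G$. The definition supplies no generators, and finding them is one of the basic problems of the theory.

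In dimensions at most $2$, generators are given by vertices, edges, double edges, triangles, and squares. Grigor'yan \cite[Theorem 2.10]{Gri} proved that, over a field, $\Omega_3$ has a basis consisting of images of trapezohedra when $G$ has no double edges and no multisquares. Both restrictions were recently removed by Li and Shen \cite{LS} over fields, and by Burfitt and Cutler \cite{BC2}, who obtained such generators over rings of characteristic $0$ or $2$. For digraphs without multisquares, Fu and Ivanov \cite{FI} found bases over fields in all dimensions.

For arbitrary digraphs in higher dimensions, the most general results are those of Burfitt and Cutler \cite{BC1,BC2}. Their inductive elements are assembled from chains in the two previous dimensions, according to a pattern recorded by a \emph{face multigraph} or, in odd characteristic, a face multihypergraph. The main theorems of \cite{BC1} state that inductive elements generate $\Omega_n(G;\Z_p)$ for all $n$, and $\Omega_n(G;\Z)$ for $n\leq3$. The later paper \cite{BC2} uses multigraphs only, and ends its introduction with three questions. Do inductive elements generate $\Omega_n(G;\Z)$ for $n\geq4$? Do they generate $\Omega_3(G;R)$ for every ring $R$? Does $H_3^P$ satisfy the universal coefficient theorem in odd prime characteristic?

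Our first theorem answers the first question, with bases in place of generating sets. Rings are commutative, unital, and nonzero, and a ring is called torsion free if its additive group is.

\begin{theorem}[Corollary~\ref{cor:inductive}]\label{thm:A}
Let $R$ be torsion free or of prime characteristic. For every digraph $G$ and every $n\geq0$, the module $\Omega_n(G;R)$ has a basis whose elements are both upper and lower inductive. No hyperedges are required.
\end{theorem}

This covers $\Z$, all fields, and all integral domains. The next result shows that the hypothesis cannot be weakened, and answers the second question. We write $\Z_m=\Z/m\Z$, so that $\Z_0=\Z$.

\begin{theorem}[Corollary~\ref{cor:inductive} and Theorem~\ref{thm:rings}]\label{thm:B}
Let $R$ have characteristic $m\geq0$. If $n\leq3$, then inductive elements contain a basis of $\Omega_n(G;R)$ for every $G$. For each fixed $n\geq4$ the following hold.
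\begin{enumerate}
\item Inductive elements generate $\Omega_n(G;R)$ for every $G$ if and only if $R$ is flat over $\Z_m$.
\item They contain a basis of $\Omega_n(G;R)$ for every $G$ if and only if $R$ is torsion free or $m$ is prime.
\end{enumerate}
\end{theorem}

An inductive description is less concrete than the one available in dimension $3$, where every generator comes from a single family of model digraphs. Our principal result provides such models in all dimensions. A trapezohedron is the Hasse digraph of the face poset of a polygon, and polygons are precisely the finite abstract polytopes of rank $2$. In general, a finite orientable abstract polytope $Q$ of rank $n-1$ has a Hasse digraph $\Ha(Q)$ and a fundamental chain $\omega_Q\in\Omega_n(\Ha(Q);\Z)$, the signed sum of its flags.

\begin{theorem}[Corollaries~\ref{cor:polytopal} and~\ref{cor:regular}]\label{thm:C}
Let $G$ be any digraph and $n\geq1$. Then $\Omega_n(G;\Z)$ has a basis in which every element is inductive and has the form $f_\#(\omega_Q)$, where $Q$ is a finite orientable abstract polytope of rank $n-1$ and $f\colon\Ha(Q)\to G$ is a digraph map.

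Over a field of characteristic $0$ there is a basis of elements $f_\#(\omega_Q)$ with every $Q$ regular.
\end{theorem}

The first assertion holds over $\Z_2$ if orientability is dropped. It holds over $\Z_p$ if the diamond condition on polytopes is replaced by a mod $p$ version. The digraphs $\Ha(Q)$ in Theorem~\ref{thm:C} have no multisquares, so every integral path chain is a sum of images of chains of the kind studied in \cite{FI}. In Section~\ref{sec:examples} we show that polytopes of arbitrarily large genus are needed when $n=4$, and that the third question above has a negative answer.

The proofs are organised around \emph{minimal elements}. Over $\Z$ these are the minimal paths of Huang and Yau \cite{HY}, studied further by Tang and Yau \cite{TY}, and they form the Graver basis \cite{Gra} of the lattice of path chains. Integral bases of minimal paths already appear in \cite{HY}, under a stronger regularity convention. We obtain such bases directly from the Hermite normal form, and use no results of \cite{HY,TY}. What is new is that every minimal element is inductive (Section~\ref{sec:inductive}) and is the image of a single polytope (Section~\ref{sec:polytopes}).

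The polytopal construction adapts two classical devices: gluing the cells of a cycle into a pseudomanifold \cite[\S2.1]{Hat}, and inserting a collar to make an attaching map injective. See \cite{Gai} for a related realisation problem. The difficulty here is that the collar must itself admit a digraph map to $G$.

\section{Background}

Throughout, $G=(V_G,E_G)$ is a digraph without loops, not necessarily finite, and $R$ is a ring. The characteristic $m$ of $R$ is defined by requiring that the subring generated by $1$ is $k=\Z_m$. In particular, a ring of characteristic $0$ may have torsion. For $v\in V_G$ put
\[
N[v]=\{v\}\cup\{u\in V_G\mid u\to v\}.
\]

\subsection{Path chains and extensions}

Let $P_n$ be the set of directed paths $v_0\to\dots\to v_n$ in $G$, where vertices may repeat. Let $\A_n(G;R)$ be the free module on the symbols $e_{v_0,\dots,v_n}$ indexed by $P_n$. The path differential is
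\[
\partial^P e_{v_0,\dots,v_n}=\sum_{i=0}^n(-1)^ie_{v_0,\dots,\hat v_i,\dots,v_n},
\]
where a sequence with two equal consecutive entries is set to zero. The path chains are
\[
\Omega_n(G;R)=\{x\in\A_n(G;R)\mid \partial^Px\in\A_{n-1}(G;R)\},
\]
and their homology is $H^P_*(G;R)$.

A \emph{digraph map} $f\colon G'\to G$ is a function on vertices such that $u\to v$ implies $f(u)\in N[f(v)]$. Applying $f$ to each entry of a path gives a chain map $f_\#\colon\Omega_*(G';R)\to\Omega_*(G;R)$; see \cite[\S1.4]{Gri}.

The following characterisation is \cite[Lemma 3.1]{BC1}; compare \cite[Lemma 4.1]{GLMY}.

\begin{lemma}\label{lem:equations}
A chain $\sum_{p\in P_n}\alpha_pe_p$ lies in $\Omega_n(G;R)$ if and only if
\begin{equation}\label{eq:equations}
\sum_{w}\alpha_{v_0,\dots,v_{i-1},w,v_{i+1},\dots,v_n}=0
\end{equation}
for all $0<i<n$ and all $v_0,\dots,v_{i-1},v_{i+1},\dots,v_n$ with $v_{i-1}\notin N[v_{i+1}]$. Here $\alpha_p=0$ if $p\notin P_n$.
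\end{lemma}

\begin{proof}
A nonzero term of $\partial^Pe_p$ which is not a directed path has exactly one consecutive pair that is not an edge. This pair determines the position of the deleted vertex. So the coefficients that must vanish are, up to sign, the sums \eqref{eq:equations}.
\end{proof}

Thus $\Omega_n(G;R)$ is the kernel over $R$ of a $0$--$1$ matrix $M_n$ whose columns are indexed by $P_n$. Each equation involves only paths with the same endpoints, so
\[
\Omega_n(G;R)=\bigoplus_{a,v\in V_G}\Omega_n^{a,v}(G;R),
\]
where $\Omega_n^{a,v}$ consists of the chains supported on paths from $a$ to $v$. A nonzero $x\in\Omega_n^{a,v}$ is \emph{connected}, with \emph{tail} $a$ and \emph{head} $h(x)=v$.

Let $\delta\colon\A_n\to\A_{n-1}$ delete the last vertex of each path, with $\delta=0$ on $\A_0$. Let $\delta_ux$ be the part of $\delta x$ supported on paths ending at $u$. The \emph{upper extension} $y\mapsto[y]^v$ is the linear map that appends $v$ to each path whose last vertex has an edge to $v$, and sends all other paths to zero.

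\begin{lemma}\label{lem:extension}
Let $n\geq1$ and let $y\in\A_{n-1}(G;R)$ be supported on paths whose last vertex has an edge to $v$. Then $[y]^v\in\Omega_n(G;R)$ if and only if $y\in\Omega_{n-1}(G;R)$ and $\delta_uy=0$ for all $u\notin N[v]$.
\end{lemma}

\begin{proof}
The equations \eqref{eq:equations} for $[y]^v$ with $i<n-1$ are the equations for $y$. Those with $i=n-1$ say that $\delta_uy=0$ for $u\notin N[v]$.
\end{proof}

If $n\geq1$ and $x\in\Omega_n^{a,v}$, then $x=[\delta x]^v$. It follows that $\delta_u x\in\Omega_{n-1}^{a,u}$ for every $u$.

\subsection{Face multigraphs and inductive elements}

We recall the definitions of \cite[\S\S4--5]{BC1}. Let $x_1,\dots,x_s\in\Omega_{n-1}(G;R)$ be connected elements with $x_i\neq-x_j$ for $i\neq j$. Write each nonzero $\delta_ux_i$ as a sum of elements of $\Omega_{n-2}(G;R)$, no nonempty subfamily of which sums to zero. We call the terms, counted with multiplicity, the \emph{pieces of $x_i$ at $u$}.

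A \emph{face multigraph} consists of these decompositions and a multigraph on $\{1,\dots,s\}$. Each edge joins distinct vertices $i,j$, and pairs a piece of $x_i$ at some $u$ with a piece of $x_j$ at the same $u$ that is its negative. No piece is used twice.

Suppose that $h(x_i)\to v$ for all $i$. The face multigraph is \emph{$v$-complete} if the pieces it uses are exactly those at the vertices $u\notin N[v]$. A \emph{mutation} re-pairs the four pieces of two edges belonging to the same $u$, so as to give another face multigraph. A face multigraph is \emph{strongly connected} if it is connected and remains so under every sequence of mutations.

\begin{definition}\label{def:inductive}
Let $\E_{n-1}\subseteq\Omega_{n-1}(G;R)$ and $\E_{n-2}\subseteq\Omega_{n-2}(G;R)$ be sets of connected elements, closed under negation. A nonzero element $[x_1+\dots+x_s]^v$ is \emph{upper $(\E_{n-1},\E_{n-2})$-inductive} if the $x_i$ lie in $\E_{n-1}$ and carry a strongly connected $v$-complete face multigraph whose pieces lie in $\E_{n-2}$.

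The \emph{upper inductive elements} are obtained by iterating this construction, starting from $\E_{-1}=\emptyset$ and $\E_0=\{\pm e_v\mid v\in V_G\}$. \emph{Lower inductive elements} are defined by reversing all edges and paths.
\end{definition}

In \cite{BC1}, three or more equal pieces with sum zero may also be joined by a hyperedge, and there are further mutations that regroup such pieces. All our results hold with either definition. We construct only multigraphs, and our proof of strong connectedness allows for the additional mutations.

\section{Minimal elements}\label{sec:minimal}

In this section we find generating sets and bases consisting of minimal elements. We then isolate the property of minimal elements on which the next two sections depend.

\subsection{Atoms of a lattice}

Let $\Z^{(I)}$ be the free abelian group on a set $I$. Write $y\sqsubseteq x$ if each coordinate of $y$ lies between $0$ and the corresponding coordinate of $x$, inclusive. In that case also $x-y\sqsubseteq x$. An \emph{atom} of a subgroup $L\subseteq\Z^{(I)}$ is a nonzero $x\in L$ such that $0$ and $x$ are the only $y\in L$ with $y\sqsubseteq x$.

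By induction on the $\ell^1$-norm, every $x\in L$ is a sum of atoms $x_i\sqsubseteq x$. In such a decomposition, every nonempty subfamily has a nonzero sum $y\sqsubseteq x$, and $y=x$ only for the whole family. The next lemma is an elementary property of the Hermite normal form.

\begin{lemma}\label{lem:hermite}
Every subgroup $L\subseteq\Z^{(I)}$ has a basis of atoms.
\end{lemma}

\begin{proof}
Well-order $I$. The leading index of a nonzero vector is the largest index in its support. Call $q$ a pivot if it is the leading index of an element of $L$. The leading coefficients of such elements are the nonzero multiples of some integer $d_q>0$.

For each pivot $q$ there is $b_q\in L$ with leading index $q$ and leading coefficient $d_q$, whose coordinate at every pivot $p<q$ lies in $[0,d_p)$. Indeed, start from any element with this leading term. Correct the largest offending coordinate $p$ by subtracting an element with leading index $p$, and repeat. The offending index strictly decreases, so the process stops. The $b_q$ are independent because their leading indices differ, and they span $L$ by induction on the leading index.

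Suppose that $b_q=y+z$ with nonzero $y,z\in L$ and $y,z\sqsubseteq b_q$. The coordinates $y_q$ and $z_q$ are non-negative multiples of $d_q$ with sum $d_q$, so we may assume $z_q=0$. The leading index $p<q$ of $z$ is a pivot, and $d_p\leq|z_p|\leq(b_q)_p<d_p$. This is a contradiction.
\end{proof}

\subsection{Minimal generating sets and bases}

Let $L_n\subseteq\A_n(G;\Z)=\Z^{(P_n)}$ be the preimage of $\Omega_n(G;k)$ under reduction modulo $m$.

\begin{definition}
An element of $\Omega_n(G;k)\subseteq\Omega_n(G;R)$ is \emph{minimal} if it is nonzero and is the reduction of an atom of $L_n$.
\end{definition}

Since $L_n$ is a direct sum over pairs of endpoints, minimal elements are connected. They are closed under negation, and they generate $\Omega_n(G;k)$ as an abelian group. In dimension $0$ they are the elements $\pm e_v$.

\begin{proposition}\label{prop:minimal}
Let $n\geq0$.
\begin{enumerate}
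\item If $R$ is flat over $k$, then the minimal elements generate $\Omega_n(G;R)$.
\item If $R$ is torsion free or of prime characteristic, then they contain a basis of $\Omega_n(G;R)$.
\item If $n\leq3$, then $\Omega_n(G;\Z)$ has a basis of minimal elements whose image in $\Omega_n(G;R)$ is a basis of minimal elements for every $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Flat base change preserves the kernel of $M_n$. So $\Omega_n(G;k)\otimes_kR\cong\Omega_n(G;R)$ when $R$ is flat over $k$, which proves (1). The rings in (2) are flat over $k$, so it suffices to treat $R=k$. For $k=\Z$ apply Lemma~\ref{lem:hermite}. For $k$ a field, any spanning set contains a basis.

For (3), each column of $M_n$ has at most one nonzero entry among the equations with $i=1$, and at most one among those with $i=2$. Hence $M_n$ is a submatrix of the incidence matrix of a bipartite graph, and all its minors are $0$ or $\pm1$ \cite[\S19.3]{Sch}. Choose a maximal set $T\subseteq P_n$ of columns that are independent over $\mathbb{Q}$. Each finite set of these columns has a maximal minor equal to $\pm1$, so they are independent over every ring.

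By Cramer's rule, for $q\in P_n\setminus T$ there is $b_q\in\Omega_n(G;\Z)$ supported on $T\cup\{q\}$, with coefficients in $\{0,\pm1\}$ and coefficient $1$ at $q$. If $x=\sum\alpha_pe_p\in\Omega_n(G;R)$, then $x-\sum_{q\notin T}\alpha_qb_q$ is supported on $T$ and therefore vanishes. Thus the $b_q$ form a basis over every $R$.

Finally, let $b_q=y+z$ with $y,z\in L_n$ and $y,z\sqsubseteq b_q$. One of $y,z$ is supported on $T$, so it vanishes modulo $m$. Its coefficients lie in $\{0,\pm1\}$, so it is zero. Hence $b_q$ is an atom of $L_n$ for every $m$.
\end{proof}

\subsection{Irreducible families}

\begin{definition}
Let $x_1,\dots,x_s\in\Omega_{n-1}(G;R)$, with $s\geq1$, be connected elements with a common tail and with $h(x_i)\to v$ for all $i$. This family is \emph{$v$-irreducible} if, for every nonempty $J\subseteq\{1,\dots,s\}$, the chain $[\sum_{i\in J}x_i]^v$ is nonzero, and it lies in $\Omega_n(G;R)$ exactly when $J=\{1,\dots,s\}$.
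\end{definition}

\begin{lemma}\label{lem:split}
If $n\geq1$ and $x\in\Omega_n^{a,v}(G;k)$ is minimal, then $x=[x_1+\dots+x_s]^v$ for a $v$-irreducible family of minimal elements.
\end{lemma}

\begin{proof}
Let $\tilde x$ be an atom of $L_n$ reducing to $x$. Write $\delta\tilde x\in L_{n-1}$ as a sum of atoms $\tilde x_i\sqsubseteq\delta\tilde x$, and let $x_i$ be their reductions. Each $\tilde x_i$ is supported on paths from $a$ to a single vertex that has an edge to $v$.

For nonempty $J$, the chain $y_J=[\sum_{i\in J}\tilde x_i]^v$ satisfies $0\neq y_J\sqsubseteq\tilde x$. It equals $\tilde x$ only for the whole family. So for proper $J$ we have $y_J\notin L_n$, that is, the reduction of $y_J$ is not in $\Omega_n(G;k)$. In particular, this reduction is nonzero. For the whole family the reduction is $x\neq0$. Taking $J$ to be a singleton shows that each $x_i$ is nonzero, and hence minimal.
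\end{proof}

\section{Inductive generating sets and bases}\label{sec:inductive}

The proof in \cite{BC1} expands the chains $\delta_ux_i$ in a basis, so that terms which cancel can be matched. We first show that a matching exists for any generating set, in any characteristic.

\subsection{Existence of face multigraphs}

\begin{lemma}\label{lem:flow}
Let $A$ be an abelian group generated by a subset $\E=-\E$, and let $y_1,\dots,y_s\in A$ have sum zero. There is a finite loopless multigraph on $\{1,\dots,s\}$, with half-edges labelled by elements of $\E$, such that
\begin{enumerate}
\item the two halves of each edge have opposite labels,
\item the labels at $i$ sum to $y_i$, and
\item no nonempty family of half-edges at a single vertex has label sum zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i<s$, write $y_i$ as a sum of elements of $\E$, and join $i$ to $s$ by one edge for each term. This gives a loopless multigraph satisfying (1) and (2). Among all such multigraphs choose one with the fewest edges.

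Suppose that a nonempty family of half-edges at $i$ has label sum zero. Let $j$ be the other end of one of the corresponding edges. Move the whole family from $i$ to $j$, and delete the loops that appear. Neither operation changes the label sum at any vertex, and at least one edge is deleted. This contradicts our choice.
\end{proof}

For instance, if $y_1=y_2=y_3=y\in\E$ has order $3$, we may decompose $y_3$ as $(-y)+(-y)$ and use two ordinary edges. This is why hyperedges can be avoided. They arise in \cite{BC1} because shortest decompositions are used there, which the definition of a face multigraph does not require.

\begin{proposition}\label{prop:multigraph}
Let $n\geq1$, and let $\E=-\E$ be a set of connected elements generating $\Omega_{n-2}(G;R)$ as an abelian group. Every $v$-irreducible family $x_1,\dots,x_s\in\Omega_{n-1}(G;R)$ carries a strongly connected $v$-complete face multigraph with pieces in $\E$.
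\end{proposition}

\begin{proof}
Irreducibility gives $x_i\neq-x_j$ for $i\neq j$. Let $a$ be the common tail. The group $\Omega_{n-2}^{a,u}(G;R)$ is generated by the members of $\E$ it contains.

For $u\notin N[v]$ we have $\sum_i\delta_ux_i=0$ by Lemma~\ref{lem:extension}. Apply Lemma~\ref{lem:flow} to the elements $\delta_ux_i$, and take the labels at $i$ as the pieces of $x_i$ at $u$. By (3) there are no such labels when $\delta_ux_i=0$. For $u\in N[v]$, decompose each nonzero $\delta_ux_i$ into as few members of $\E$ as possible, and add no edges. Together these data form a $v$-complete face multigraph.

After any sequence of mutations, the pieces at each $u\notin N[v]$ are still partitioned into edges or hyperedges, each with sum zero. If $J$ is the vertex set of a component, it follows that $\sum_{i\in J}\delta_ux_i=0$ for all $u\notin N[v]$. By Lemma~\ref{lem:extension}, $[\sum_{i\in J}x_i]^v\in\Omega_n(G;R)$. Irreducibility now gives $J=\{1,\dots,s\}$.
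\end{proof}

\subsection{Inductive elements}

\begin{theorem}\label{thm:inductive}
Every minimal element of $\Omega_n(G;R)$ is both upper and lower inductive.
\end{theorem}

\begin{proof}
We may work over $k\subseteq R$, and we induct on $n$. The case $n=0$ holds by definition. For $n\geq1$, Lemma~\ref{lem:split} expresses a minimal element as the extension of an irreducible family of minimal elements. Apply Proposition~\ref{prop:multigraph} with $\E$ the set of minimal elements of dimension $n-2$. The members of the family and all the pieces are upper inductive by the inductive hypothesis, so the extension is too. Reversing edges and paths preserves the equations \eqref{eq:equations} and preserves minimality, which gives the lower case.
\end{proof}

Proposition~\ref{prop:minimal} now yields Theorem~\ref{thm:A} and the positive assertions of Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:inductive}
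The elements that are both upper and lower inductive generate $\Omega_n(G;R)$ if $R$ is flat over $k$. They contain a basis if $R$ is torsion free, if $m$ is prime, or if $n\leq3$. \qed
\end{corollary}

The same method strengthens \cite[Theorem 5.1]{BC1}, which starts from prescribed bases in the two previous dimensions.

\begin{theorem}\label{thm:prescribed}
Let $n\geq1$. For $j=n-1,n-2$, let $\E_j=-\E_j$ be a set of connected elements generating $\Omega_j(G;R)$ as an abelian group.
\begin{enumerate}
\item The upper $(\E_{n-1},\E_{n-2})$-inductive elements generate $\Omega_n(G;R)$ as an abelian group.
\item If $R=\Z$ and $\E_{n-1}$ contains a basis, then they contain a basis.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $x\in\Omega_n^{a,v}(G;R)$. Write each nonzero $\delta_wx$ as a shortest sum of members of $\E_{n-1}\cap\Omega_{n-1}^{a,w}$. No nonempty subfamily of all these terms sums to zero. A smallest nonempty subfamily whose extension by $v$ lies in $\Omega_n$ is therefore $v$-irreducible, and its extension is inductive by Proposition~\ref{prop:multigraph}. Subtract this extension from $x$ and repeat with the remaining terms.

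For (2), let $B\subseteq\E_{n-1}$ be a basis, and fix $a$ and $v$. Let $I$ consist of the $b\in B$ with tail $a$ and $h(b)\to v$. The map $\delta$ identifies $\Omega_n^{a,v}(G;\Z)$ with a subgroup of $\Z^{(I)}$, which has a basis of atoms by Lemma~\ref{lem:hermite}. For an atom $\sum c_bb$, the family containing $|c_b|$ copies of $\operatorname{sign}(c_b)b$ for each $b$ is $v$-irreducible. Apply Proposition~\ref{prop:multigraph} once more.
\end{proof}

\begin{remark}
By part (1), if the recursion in Definition~\ref{def:inductive} is started from all nonzero multiples $re_v$ with $r\in R$, then it generates $\Omega_*(G;R)$ over every ring. The flatness condition in Theorem~\ref{thm:B} is thus caused only by starting from $\pm e_v$.
\end{remark}

\section{Polytopal bases}\label{sec:polytopes}

Throughout this section the coefficient ring is $k=\Z_m$, where $m$ is $0$ or a prime. A \emph{sign} is an element $\pm1\in k$. A family of signs is \emph{cancelling} if it consists of two opposite signs or, when $m>0$, of $m$ equal signs. Any finite family of signs with sum zero can be partitioned into cancelling families.

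\subsection{Complexes and polytopes}

Consider a finite graded set $X=X_0\sqcup X_1\sqcup\cdots$ of \emph{cells}, with $X_0=\{o\}$, together with linear maps $D\colon kX_j\to kX_{j-1}$, where $Do=0$. Write $|\sigma|=j$ for the \emph{degree} of $\sigma\in X_j$, and $D\sigma=\sum_\tau[\sigma:\tau]\tau$. If $[\sigma:\tau]\neq0$, we call $\tau$ a \emph{facet} of $\sigma$ and write $\tau\lessdot\sigma$. This relation generates a partial order on $X$. A \emph{cycle} is a chain $z$ with $Dz=0$.

\begin{definition}\label{def:complex}
A nonzero chain $z=\sum z_\tau\tau\in kX_j$, whose nonzero coefficients are signs, is a \emph{shell} if it satisfies the following conditions.
\begin{enumerate}
\item[(S1)] For each $\rho\in X_{j-1}$, the nonzero products $z_\tau[\tau:\rho]$, if there are any, form a cancelling family.
\item[(S2)] For each cell $\xi$, any two cells of the support of $z$ lying above $\xi$ are joined by a sequence of cells of the support in which consecutive members have a common facet $\geq\xi$.
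\end{enumerate}
We call $X$ a \emph{complex} if $D\sigma$ is a shell for every $\sigma\neq o$. A complex with a greatest cell, of degree $n$, is an \emph{$m$-polytope of rank $n-1$}.
\end{definition}

Shells are cycles by (S1), so $D^2=0$ in a complex. Adding a new cell whose boundary is a shell produces another complex. Each interval $[o,\sigma]$ of a complex is an $m$-polytope.

The \emph{Hasse digraph} $\Ha(X)$ has the cells as vertices and an edge $\tau\to\sigma$ whenever $\tau\lessdot\sigma$. The \emph{fundamental chain} of an $m$-polytope $Q$ of rank $n-1$ is the sum over its flags
\[
\omega_Q=\sum_{\sigma_0\lessdot\dots\lessdot\sigma_n}[\sigma_n:\sigma_{n-1}]\cdots[\sigma_1:\sigma_0]\,e_{\sigma_0,\dots,\sigma_n}.
\]
It lies in $\Omega_n(\Ha(Q);k)$ by (S1) and Lemma~\ref{lem:equations}. An element of $\Omega_n(G;k)$ is \emph{polytopal} if it equals $f_\#(\omega_Q)$ for some $m$-polytope $Q$ and some digraph map $f\colon\Ha(Q)\to G$.

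Recall that an \emph{abstract polytope} \cite[\S2A]{MS} is a graded poset with least and greatest elements, subject to two conditions. Every interval of length $2$ has exactly two interior elements, and the interior of every longer interval is connected. It is \emph{orientable} if its flags can be signed so that flags differing in one element have opposite signs, and the signed sum of the flags is then its fundamental chain.

When $m=0$ or $2$, every cancelling family has two members, so (S1) gives the first condition, while (S2) gives the second. Thus $2$-polytopes are abstract polytopes, and $0$-polytopes are orientable abstract polytopes with fundamental chain $\omega_Q$.

\subsection{Filling cycles}

We wish to make any cycle into a boundary by adding cells. A cycle need not be a sum of shells, so we first resolve it into shells in other complexes.

\begin{lemma}\label{lem:resolve}
Let $z=\sum_{i\in I}\epsilon_i\sigma_i$ be a cycle of degree $j\geq1$ in a complex $X$, where the $\epsilon_i$ are signs and the cells $\sigma_i$ may repeat. There is a partition of $I$ such that, for each part $I'$, there are a complex $S$, a shell $\tilde z\in kS_j$, and a map $g\colon S\to X$ with the following properties.
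\begin{enumerate}
\item Every cell of $S$ lies in, or below a cell of, the support of $\tilde z$.
\item For each $\tau\in S$, the map $g$ restricts to an isomorphism of complexes $[o,\tau]\to[o,g\tau]$.
\item $g(\tilde z)=\sum_{i\in I'}\epsilon_i\sigma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\rho\in X_{j-1}$, partition $\{i\mid\rho\lessdot\sigma_i\}$ into \emph{$\rho$-blocks}, on each of which the signs $\epsilon_i[\sigma_i:\rho]$ form a cancelling family. Partition $I$ by the equivalence relation that the blocks generate, and fix a part $I'$.

Consider the pairs $(i,\xi)$ with $i\in I'$ and $\xi\leq\sigma_i$. Identify $(i,\xi)$ with $(i',\xi)$ whenever $i$ and $i'$ share a $\rho$-block for some $\rho\geq\xi$. Let $S$ be the set of resulting equivalence classes $\langle i,\xi\rangle$, and put
\[
g\langle i,\xi\rangle=\xi,\qquad D\langle i,\xi\rangle=\sum_{\xi'\lessdot\xi}[\xi:\xi']\langle i,\xi'\rangle.
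\]
This is well defined, since an identification at $\xi$ entails the same identification at every $\xi'\leq\xi$. By the choice of $I'$ there is a single class of degree $0$. Property (2) follows from the formula for $D$, and it shows that $S$ is a complex.

Let $\tilde z=\sum_{i\in I'}\epsilon_i\langle i,\sigma_i\rangle$. The cells in this sum are distinct, and (1) and (3) hold. The cells of $S_{j-1}$ correspond to blocks, which gives (S1). Two top cells lie above a common cell $\langle i,\xi\rangle$ only if their indices are linked by a sequence of $\rho$-blocks with $\rho\geq\xi$. This gives (S2).
\end{proof}

Given such data, let $\hat S=S\cup\{c\}$, where $Dc=\tilde z$. We now connect $\hat S$ to $X$ by a collar. Form the disjoint union of $X$ and $\hat S$, identify their least cells, and add a cell $\beta(\tau,\sigma)$ of degree $|\sigma|$ for each pair $o<\tau<\sigma$ in $\hat S$. For $o\neq\tau\in S$ define the chain
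\[
Z(\tau)=\tau-g\tau-\sum_{o<\rho<\tau}\beta(\rho,\tau).
\]
The boundaries of the new cells are
\begin{equation}\label{eq:collar}
D\beta(\tau,\sigma)=
\begin{cases}
[\sigma:\tau]\,Z(\tau)&\text{if }\tau\lessdot\sigma,\\[4pt]
\displaystyle\sum_{\tau<\sigma'\lessdot\sigma}[\sigma:\sigma']\,\beta(\tau,\sigma')&\text{otherwise.}
\end{cases}
\end{equation}
Denote the result by $X'$.

\begin{lemma}\label{lem:collar}
$X'$ is a complex, and
\begin{equation}\label{eq:fill}
D\Big(c-\sum_{o<\tau<c}\beta(\tau,c)\Big)=g(\tilde z).
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\in\hat S$ with $|\sigma|\geq2$, equation~\eqref{eq:collar} gives
\[
D\sum_{o<\tau<\sigma}\beta(\tau,\sigma)
=\sum_{\sigma'\lessdot\sigma}[\sigma:\sigma']\Big(Z(\sigma')+\sum_{o<\tau<\sigma'}\beta(\tau,\sigma')\Big)
=D\sigma-gD\sigma.
\]
Taking $\sigma=c$ proves \eqref{eq:fill}. Since $g$ commutes with $D$, the same identity shows that $DZ(\tau)=0$ for $|\tau|\geq2$. It remains to prove that the chains \eqref{eq:collar} are shells.

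\emph{The chains $Z(\tau)$.} If $|\tau|=1$, then $Z(\tau)=\tau-g\tau$ and $D\tau=Dg\tau=\pm o$, so $Z(\tau)$ is a shell. Assume that $|\tau|\geq2$. Write $Y(\kappa)$ for the support of $Z(\kappa)$, and put $Y(o)=\{o\}$. The sets $Y(\kappa)$ with $\kappa\leq\tau$ are pairwise disjoint, because $g$ is injective on $[o,\tau]$.

The facets of the members of $Y(\tau)$ are precisely the members of the sets $Y(\tau')$ with $\tau'\lessdot\tau$. Each member of $Y(\tau')$ is a facet of $\beta(\tau',\tau)$ and of exactly one other member of $Y(\tau)$, namely
\[
\tau'\lessdot\tau,\qquad g\tau'\lessdot g\tau,\qquad \beta(\rho,\tau')\lessdot\beta(\rho,\tau).
\]
As $DZ(\tau)=0$, the two contributions have opposite signs. This proves (S1).

By iterating this description of facets, the cells strictly below some member of $Y(\tau)$ are those of $\bigcup_{\kappa<\tau}Y(\kappa)$. It also follows that, for $o<\rho<\sigma$ in $\hat S$,
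\begin{equation}\label{eq:below}
\{\xi\mid\xi<\beta(\rho,\sigma)\}=\bigcup_{\kappa\leq\rho}Y(\kappa)\ \cup\ \{\beta(\rho,\kappa)\mid\rho<\kappa<\sigma\}.
\end{equation}

For (S2), fix $\xi\in Y(\kappa)$ with $\kappa<\tau$. Call two members of $Y(\tau)$ \emph{neighbours} if they have a common facet $\geq\xi$. A member lying above $\xi$ has a facet $\geq\xi$. This facet belongs to $Y(\tau')$ for some $\tau'\lessdot\tau$, and disjointness forces $\kappa\leq\tau'$. So the member equals, or is a neighbour of, a cell $\beta(\tau',\tau)$ with $\kappa\leq\tau'\lessdot\tau$. It suffices to connect these cells.

Suppose that $\tau_1,\tau_2\lessdot\tau$ have a common facet $\rho\geq\kappa$. If $\rho\neq o$, then $\beta(\rho,\tau)$ is a neighbour of each $\beta(\tau_i,\tau)$ through the facet $\beta(\rho,\tau_i)$, by \eqref{eq:below}. If $\rho=o$, then $\xi=o$, and $\tau$ is a neighbour of each $\beta(\tau_i,\tau)$ through $\tau_i$. Condition (S2) for $D\tau$ at $\kappa$ therefore connects all the required cells.

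\emph{The chains $D\beta(\tau,\sigma)$ with $|\sigma|=|\tau|+2$.} Each cell $\beta(\tau,\sigma')$ of the support has boundary $[\sigma':\tau]Z(\tau)$. So they all have the same facets, which gives (S2). Condition (S1) follows from (S1) for $D\sigma$ at $\tau$.

\emph{The chains $D\beta(\tau,\sigma)$ with $|\sigma|\geq|\tau|+3$.} The facets of the cells of the support have the form $\beta(\tau,\rho)$, and (S1) at $\beta(\tau,\rho)$ is (S1) for $D\sigma$ at $\rho$. Likewise, (S2) at $\beta(\tau,\kappa)$ is (S2) for $D\sigma$ at $\kappa$. By \eqref{eq:below}, any other cell below the support lies below every cell $\beta(\tau,\rho)$. At such a cell, (S2) follows from (S2) for $D\sigma$ at $\tau$.
\end{proof}

We now introduce the digraph. A \emph{complex over $G$} is a complex $X$ with a digraph map $\ell\colon\Ha(X)\to G$. We call $\ell(\sigma)$ the \emph{colour} of $\sigma$, and say that a chain has colour $v$ if every cell of its support does. To \emph{enlarge} $X$ is to add coloured cells so as to obtain another complex over $G$, keeping the old boundaries and colours.

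Define linear maps
\[
\Phi\colon kX_j\to\Omega_j(G;k),\qquad\Phi(\sigma)=\ell_\#(\omega_{[o,\sigma]}).
\]
A cell $\sigma$ is \emph{null} if $\Phi(\sigma)=0$. Let $y$ be a chain of colour $v$. Every path in $\Phi(y)$ ends at $v$, and flags can be grouped by their penultimate cell. These two facts give
\begin{equation}\label{eq:Phi}
[\Phi(y)]^v=0,\qquad\text{and}\qquad\Phi(y)=[\Phi(Dy)]^v\quad\text{if $y$ has positive degree.}
\end{equation}

\begin{proposition}\label{prop:fill}
Let $z=\sum_{i\in I}\epsilon_i\sigma_i$ be a cycle of degree $j\geq0$ in a complex over $G$, with each $\epsilon_i$ a sign and each $\ell(\sigma_i)\in N[v]$. There is a partition $I=I_1\sqcup\dots\sqcup I_r$ for which each $z_\alpha=\sum_{i\in I_\alpha}\epsilon_i\sigma_i$ is a cycle, and an enlargement in which
\[
z=D(c_1+\dots+c_r+y).
\]
Here $c_\alpha$ is a cell of colour $v$ with $\Phi(c_\alpha)=[\Phi(z_\alpha)]^v$, and $y$ is a combination of null cells of colour $v$.
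\end{proposition}

\begin{proof}
If $j=0$, partition $I$ into singletons and attach a cell of colour $v$ along each shell $\epsilon_io$.

If $j\geq1$, take the partition of Lemma~\ref{lem:resolve} and apply Lemma~\ref{lem:collar} to each part. Colour the new cells by
\[
\ell(\tau)=\ell(g\tau)\quad(\tau\in S),\qquad\ell(c)=v,\qquad\ell(\beta(\tau,\sigma))=\ell(\sigma).
\]
The chain $Z(\tau)$ has colour $\ell(\tau)$. So by \eqref{eq:collar}, every facet of $\beta(\tau,\sigma)$ has the colour of a facet of $\sigma$. The facets of $c$ have colours in $N[v]$. Hence $\ell$ is still a digraph map.

Lemma~\ref{lem:resolve}(2) gives $\Phi(\tau)=\Phi(g\tau)$, and so $\Phi(c)=[\Phi(z_\alpha)]^v$ by \eqref{eq:Phi}. If all collar cells of degree at most $d$ are null, then $\Phi(Z(\tau))=0$ for $|\tau|\leq d$. Equations \eqref{eq:collar} and \eqref{eq:Phi} then show that the collar cells of degree $d+1$ are null. By induction all collar cells are null, and summing \eqref{eq:fill} over the parts completes the proof.
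\end{proof}

\subsection{Realising minimal elements}

We first lift all path chains with a given tail to one complex.

\begin{lemma}\label{lem:section}
Let $G$ be finite, $a\in V_G$, and $n\geq0$. There are a complex $X$ over $G$ with $\ell(o)=a$ and linear maps
\[
\Theta\colon\bigoplus_{v\in V_G}\Omega_j^{a,v}(G;k)\to kX_j\qquad(0\leq j\leq n)
\]
such that $\Theta(e_a)=o$ and, for $x\in\Omega_j^{a,v}(G;k)$, both $\Theta(x)$ and $D\Theta(x)-\Theta(\delta x)$ have colour $v$.
\end{lemma}

\begin{proof}
Start with $X=\{o\}$, and suppose that $\Theta$ has been defined below degree $j\geq1$. The module $\Omega_j^{a,v}(G;k)$ is free of finite rank, so it suffices to define $\Theta(x)$ for one basis element $x$ at a time.

We claim that the cycle $D\Theta(\delta x)$ has all its colours in $N[v]$. It is zero if $j=1$. Otherwise
\[
D\Theta(\delta x)=\sum_u\Theta(\delta_u\delta x)+\sum_{w\to v}\big(D\Theta(\delta_wx)-\Theta(\delta\delta_wx)\big).
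\]
The term indexed by $u$ has colour $u$, and it vanishes unless $u\in N[v]$, by Lemma~\ref{lem:extension}. The term indexed by $w$ has colour $w$. This proves the claim.

By Proposition~\ref{prop:fill}, after enlarging $X$ there is a chain $z'$ of degree $j-1$ and colour $v$ with $Dz'=-D\Theta(\delta x)$. We take $z'=0$ if $j=1$. Now $\Theta(\delta x)+z'$ is a cycle with colours in $N[v]$. After a second enlargement it is the boundary of a chain of colour $v$, which we take as $\Theta(x)$.
\end{proof}

\begin{theorem}\label{thm:polytopal}
For $n\geq1$, every minimal element of $\Omega_n(G;k)$ is polytopal.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:equations}, a chain supported on an induced subdigraph is a path chain there if and only if it is one in $G$. Passing to the subdigraph induced by the vertices of an atom, we may assume that $G$ is finite. Let $a$ be the tail of the given element, and take $X$ and $\Theta$ from Lemma~\ref{lem:section}. We prove the following statement by induction on $j\leq n$.

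\begin{quote}
Let $x\in\Omega_j^{a,v}(G;k)$ be minimal. After further enlargement there is a chain $\Psi(x)=\epsilon c+y$ of colour $v$ with $D\Psi(x)=D\Theta(x)$, where $c$ is a cell, $\epsilon$ is a sign, $\Phi(\epsilon c)=x$, and $y$ is a combination of null cells. If $j\geq1$, then $\epsilon=1$.
\end{quote}

The case $j=n$ gives $x=\ell_\#(\omega_{[o,c]})$, as required.

For $j=0$ put $\Psi(\pm e_a)=\pm o$. For $j\geq1$, use Lemma~\ref{lem:split} to write $x=[x_1+\dots+x_s]^v$ for a $v$-irreducible family of minimal elements. Choose chains $\Psi(x_i)=\epsilon_ic_i+y_i$ by induction, and set
\[
z'=D\Theta(x)-\Theta(\delta x),\qquad z=z'+\sum_{i=1}^s\Psi(x_i),\qquad w_i=\Theta(x_i)-\Psi(x_i).
\]
Then $D\Theta(x)=z+\sum_iw_i$. Each $w_i$ is a cycle of colour $h(x_i)$, so $z$ is a cycle too. All the colours involved lie in $N[v]$. We fill $z$ and the $w_i$ separately.

Write $z$ as a signed sum consisting of the $s$ terms $\epsilon_ic_i$, the null cells from the $y_i$, and the cells of colour $v$ from $z'$. Apply Proposition~\ref{prop:fill}, and let $c'_\alpha$ be the resulting cells. Let $J_\alpha$ be the set of $i$ whose term $\epsilon_ic_i$ belongs to the part $I_\alpha$. By \eqref{eq:Phi}, the other terms contribute nothing, and
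\[
\Phi(c'_\alpha)=\Big[\sum_{i\in J_\alpha}x_i\Big]^v.
\]
The left side lies in $\Omega_j(G;k)$. By irreducibility, each $J_\alpha$ is empty or is all of $\{1,\dots,s\}$. So exactly one cell $c'_\alpha$ has image $x$, and the others are null.

If $j=1$, then every $w_i$ is zero. If $j\geq2$, apply Proposition~\ref{prop:fill} to $w_i$, written as a signed sum of cells of colour $h(x_i)$. Each part is a cycle of positive degree and of a single colour, so $\Phi$ vanishes on it by \eqref{eq:Phi}. Hence $w_i$ bounds a combination of null cells of colour $v$.

The sum of the fillings of $z$ and the $w_i$ is the required chain $\Psi(x)$.
\end{proof}

\begin{corollary}\label{cor:polytopal}
Let $G$ be any digraph and $n\geq1$.
\begin{enumerate}
\item If $R$ is torsion free or of prime characteristic $m$, then $\Omega_n(G;R)$ has a basis in which every element is upper inductive, lower inductive, and the image of the fundamental chain of an $m$-polytope. In the torsion free case $m=0$.
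\item For every ring $R$, the module $\Omega_3(G;R)$ has a basis of images of fundamental chains of trapezohedra.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) combines Proposition~\ref{prop:minimal}(2) with Theorems~\ref{thm:inductive} and~\ref{thm:polytopal}. For (2), apply Theorem~\ref{thm:polytopal} over $\Z$ to the basis in Proposition~\ref{prop:minimal}(3). A $0$-polytope of rank $2$ is a polygon with $t\geq2$ sides, and its Hasse digraph is the trapezohedron of order $t$.
\end{proof}

An abstract polytope is \emph{regular} if its automorphism group is transitive on flags. Monson and Schulte \cite[Theorem 3.4]{MoS} proved that every finite abstract polytope $Q$ is covered by a finite regular one $Q'$. This means that there is a surjection $\pi\colon Q'\to Q$ preserving order, rank, and adjacency of flags.

\begin{corollary}\label{cor:regular}
For a field $K$ of characteristic $0$ and $n\geq1$, the space $\Omega_n(G;K)$ has a basis of images of fundamental chains of finite orientable regular abstract polytopes.
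\end{corollary}

\begin{proof}
Let $Q$ be a $0$-polytope and let $\pi\colon Q'\to Q$ be as above. Giving each flag of $Q'$ the sign of its image orients $Q'$. The map $\pi$ induces a covering of connected flag adjacency graphs, of some degree $d\geq1$. So $\pi_\#(\omega_{Q'})=d\,\omega_Q$. Replacing each $f_\#(\omega_Q)$ in Corollary~\ref{cor:polytopal}(1) by $(f\pi)_\#(\omega_{Q'})$ therefore gives another basis over $K$.
\end{proof}

\section{Examples and sharpness}\label{sec:examples}

The examples in this section use the extended Hasse digraphs of Ivanov and Mukoseev \cite{IM}, a directed form of a construction of Kaneta and Yoshinaga \cite{KY}.

Let $\Delta$ be a finite pure simplicial complex of dimension $n-2\geq2$. Let $\mathbb{G}(\Delta)$ be the Hasse digraph of its face poset, including the empty face, with a greatest element $\top$ adjoined. Its $n$-paths run from $\emptyset$ to $\top$ and correspond to the top simplices of the barycentric subdivision of $\Delta$. The equations \eqref{eq:equations} say exactly that a chain of these simplices is a cycle. Hence, naturally in $R$,
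\begin{equation}\label{eq:simplicial}
\Omega_n(\mathbb{G}(\Delta);R)\cong H_{n-2}(\Delta;R).
\end{equation}

\subsection{Dependence on the coefficient ring}

For $n\geq4$ and $t\geq2$, let $\Delta$ triangulate the Moore space obtained by attaching an $(n-2)$-disc to $S^{n-3}$ by a map of degree $t$. Put $\mathbb{G}_{n,t}=\mathbb{G}(\Delta)$. By \eqref{eq:simplicial} there is a natural isomorphism
\begin{equation}\label{eq:moore}
\Omega_n(\mathbb{G}_{n,t};R)\cong R[t]:=\{r\in R\mid tr=0\}.
\end{equation}
For $n=4$ and field coefficients, the same behaviour is exhibited by the digraphs of \cite[Example 6.2]{BC1}.

\begin{theorem}\label{thm:rings}
Fix $n\geq4$. If inductive elements generate $\Omega_n(G;R)$ for every finite $G$, then $R$ is flat over $k$. If they contain a basis for every finite $G$, then $R$ is torsion free or of prime characteristic.
\end{theorem}

\begin{proof}
Inductive elements are formed from the $\pm e_v$ by sums and extensions, so they lie in $\Omega_n(G;k)$. If they generate for all the digraphs $\mathbb{G}_{n,t}$, then \eqref{eq:moore} gives $R[t]=R\cdot k[t]$ for every $t\geq2$, where $k[t]=k\cap R[t]$.

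Every nonzero proper ideal of $k$ has the form $tk\cong k/k[t]$ with $t\geq2$. The natural map $tk\otimes_kR\to R$ is identified with the map $R/(R\cdot k[t])\to R$ given by multiplication by $t$, and this is injective. By the ideal criterion, $R$ is flat over $k$.

Now suppose that inductive elements always contain a basis. If $m=0$, then flatness says that $R$ is torsion free. If $m$ is composite, choose a divisor $1<t<m$. The module $R[t]$ contains $m/t\neq0$ and is annihilated by $t\neq0$. So $\Omega_n(\mathbb{G}_{n,t};R)$ is not free, a contradiction.
\end{proof}

For example, inductive elements fail to generate over $\Z\times\Z_2$. Over $\Z_4$ they always generate, although $\Omega_4$ need not have any basis. The same digraphs settle the third question of \cite{BC2}.

\begin{example}
Let $p$ be any prime and $G=\mathbb{G}_{4,p}$. Then there is no exact sequence
\[
0\to H_3^P(G;\Z)\otimes\Z_p\to H_3^P(G;\Z_p)\to\operatorname{Tor}(H_2^P(G;\Z),\Z_p)\to0.
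\]
Indeed, let $C_*=\Omega_*(G;\Z)\otimes\Z_p$. By Proposition~\ref{prop:minimal}(3), this agrees with $\Omega_*(G;\Z_p)$ in degrees at most $3$. By \eqref{eq:moore}, $C_4=0$, while $\Omega_4(G;\Z_p)$ is spanned by a single nonzero element $x$. The terms of $\partial^Px$ that do not end at $\top$ sum to $\delta x\neq0$. Therefore
\[
\dim H_3^P(G;\Z_p)=\dim H_3(C_*)-1.
\]
By the algebraic universal coefficient theorem, the dimensions of the two outer terms of the sequence add up to $\dim H_3(C_*)$.
\end{example}

\subsection{The polytopes required}

Our last two examples show that the most obvious smaller classes of models do not suffice.

\begin{example}
Let $\Delta$ triangulate the closed orientable surface of genus $\gamma\geq1$, so that $\Omega_4(\mathbb{G}(\Delta);\Z)\cong\Z$. Suppose that $Q$ is a finite orientable abstract polytope of rank $3$ and that $f_\#(\omega_Q)\neq0$ for a digraph map $f\colon\Ha(Q)\to\mathbb{G}(\Delta)$.

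Then $f$ sends the least and greatest faces of $Q$ to $\emptyset$ and $\top$. These vertices are at distance $4$, so $f$ collapses no edge and preserves rank. The order complex of the proper part of $Q$ is a closed connected orientable surface, and $f$ induces a simplicial map from it to the barycentric subdivision of $\Delta$. By \eqref{eq:simplicial}, this map has nonzero degree. It is therefore injective on $H^1(-;\mathbb{Q})$, and $Q$ has genus at least $\gamma$.

Consequently neither convex polytopes, nor abstract polytopes of bounded genus, generate $\Omega_4$ for all digraphs, even over $\mathbb{Q}$.
\end{example}

\begin{example}
Let $p$ be an odd prime and let $Q$ be a finite abstract polytope of rank $n-1\geq3$. In an element of $\Omega_n(\Ha(Q);\Z_p)$, adjacent flags have opposite coefficients. Since $Q$ is flag connected, such an element is zero if $Q$ is not orientable, and is a multiple of the fundamental chain otherwise. In either case it lifts to an integral path chain.

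As $\Omega_n(\mathbb{G}_{n,p};\Z)=0$, its image under any digraph map to $\mathbb{G}_{n,p}$ vanishes. However, $\Omega_n(\mathbb{G}_{n,p};\Z_p)\neq0$. So in odd characteristic, the cancelling families of $p$ equal signs in Definition~\ref{def:complex} cannot be dispensed with.
\end{example}

\begin{thebibliography}{99}

\bibitem{BC1} M.~Burfitt and T.~Cutler, \emph{Inductive construction of path homology chains}, arXiv:2411.09501 (2024).

\bibitem{BC2} M.~Burfitt and T.~Cutler, \emph{Inductive construction of path homology chains and the structure of $\Omega_3(G;R)$}, arXiv:2607.13906 (2026).

\bibitem{FI} X.~Fu and S.~O.~Ivanov, \emph{Path homology of digraphs without multisquares and its comparison with homology of spaces}, arXiv:2407.17001 (2024).

\bibitem{Gai} A.~A.~Gaifullin, \emph{The construction of combinatorial manifolds with prescribed sets of links of vertices}, Izv. Math. \textbf{72} (2008), 845--899.

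\bibitem{Gra} J.~E.~Graver, \emph{On the foundations of linear and integer linear programming I}, Math. Programming \textbf{9} (1975), 207--226.

\bibitem{Gri} A.~Grigor'yan, \emph{Advances in path homology theory of digraphs}, Notices of the ICCM \textbf{10} (2022), no.~2, 61--124.

\bibitem{GLMY} A.~Grigor'yan, Y.~Lin, Y.~Muranov, and S.-T.~Yau, \emph{Homologies of path complexes and digraphs}, arXiv:1207.2834.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{HY} A.~Huang and S.-T.~Yau, \emph{On cohomology theory of (di)graphs}, arXiv:1409.6194.

\bibitem{IM} S.~O.~Ivanov and L.~Mukoseev, \emph{On diagonal digraphs, Koszul algebras and triangulations of homology spheres}, arXiv:2405.04748 (2024).

\bibitem{KY} R.~Kaneta and M.~Yoshinaga, \emph{Magnitude homology of metric spaces and order complexes}, arXiv:1803.04247.

\bibitem{LS} Z.~Li and W.~Shen, \emph{$\partial$-invariant path generators for digraphs}, arXiv:2603.09153 (2026).

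\bibitem{MS} P.~McMullen and E.~Schulte, \emph{Abstract regular polytopes}, Cambridge University Press, 2002.

\bibitem{MoS} B.~Monson and E.~Schulte, \emph{Finite polytopes have finite regular covers}, J. Algebraic Combin. \textbf{40} (2014), 75--82; arXiv:1209.1167.

\bibitem{Sch} A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem{TY} X.~Tang and S.-T.~Yau, \emph{Minimal path and acyclic model in the path complex}, arXiv:2208.14063.

\end{thebibliography}

\end{document}
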